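# On the entropy of left-invariant geodesic flows on unitriangular nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction · 1. The Euler equation and its Carnot limit · 2. Slow solutions · 3. The splitting of slow solutions · 4. Long excursions · 5. Horseshoes and their consequences

## Introduction

Let $G$ be a simply connected real nilpotent Lie group with Lie algebra $\mathfrak g$, and let $\Gamma\subset G$ be a lattice. A left-invariant Riemannian metric on $G$ descends to the nilmanifold $\Gamma\backslash G$. Its Hamiltonian is a positive definite quadratic form $H$ on $\mathfrak g^*$. The projection $T^*(\Gamma\backslash G)=(\Gamma\backslash G)\times\mathfrak g^*\to\mathfrak g^*$ takes the geodesic flow, up to the direction of time, to the *Euler flow* $\dot f=\{f,H\}$ of the Lie–Poisson bracket.

The group $\Gamma$ has polynomial growth and $G$ is contractible, so the classical topological lower bounds for entropy give nothing. Indeed, Butler proved that the entropy vanishes if $G$ is two-step nilpotent [B1]. The basic three-step example is $T_4$, where $T_n$ denotes the group of real unitriangular $n\times n$ matrices. Montgomery, Shapiro and Stolin showed that the standard sub-Riemannian flow on $T_4$ is not algebraically integrable [MSS]. Butler then found metrics of positive entropy on quotients of $T_4\times T_3$ [B2]. Butler and Gelfreich constructed such metrics on the quotients of $T_n$ for all $n\geqslant4$; for $n=4$, their examples include the standard metric [BG]. The standard sub-Riemannian metric was treated in [B3].

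Both [BG] and [B3] ask which left-invariant geodesic flows on a nilmanifold have zero entropy. The answer that Butler and Gelfreich considered likely in the unitriangular case is the following.

**0.1 Conjecture** [BG]. *For $n\geqslant4$, every left-invariant Riemannian metric on $T_n$ induces a geodesic flow of positive topological entropy on every compact quotient $\Gamma\backslash T_n$.*

We prove the conjecture in a stronger form, which also covers all left-invariant sub-Riemannian metrics. Write $\mathfrak t_n=\operatorname{Lie}T_n$.

**0.2 Theorem.** *Suppose that $\mathfrak g$ has a quotient isomorphic to $\mathfrak t_4$. Let $H$ be any quadratic form on $\mathfrak g^*$ that is positive definite on $[\mathfrak g,\mathfrak g]^\perp$. Then the Euler flow of $H$ has positive topological entropy on some compact invariant subset of $\{H=1/2\}$.*

This applies, for instance, to the maximal unipotent subgroups of all split simple groups of rank at least three (Corollary 5.4). It also shows that no left-invariant metric on $T_4$ has an analytically integrable Euler equation (Corollary 5.5). Non-integrability in the smooth category, which is also suggested in [BG], is not addressed here.

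The earlier proofs concern diagonal metrics, for which explicit homoclinic orbits are available. Our proof uses orbits that escape to infinity instead. A rescaling replaces $H$ by its leading part, and the resulting system describes a charged particle in a linear magnetic field with hyperbolic field lines (Section 1). For a large value of the quadratic Casimir function, we construct *slow solutions*, which follow a field line to infinity or from infinity without gyrating (Section 2).

The main point is that the incoming and outgoing slow solutions never coincide (Theorem 3.1). If they did, a limit taken near a complex singularity would solve a differential equation that does not depend on the metric. A positivity argument for the inverse Laplace transform excludes such a solution. Orbits near an outgoing slow solution come back after a very large number of gyrations (Section 4). This twisting, together with the splitting, produces a horseshoe (Section 5).

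The study of splitting near a complex singularity goes back to Lazutkin and to Kruskal and Segur; see [GL], [KS]. Positivity was used to show that a splitting constant is non-zero by Suris [S]. Horseshoes caused by unbounded twisting are familiar from the Sitnikov problem [M] and from saddle-centre loops [L]. We detect them by a crossing argument of the kind used in [KY].

*Notation.* The products $\mathbf x\cdot\mathbf y$ and $\mathbf x\times\mathbf y$ are extended complex-bilinearly to $\mathbb C^3$, while $|\cdot|$ is the Hermitian norm. The letters $C,K$ denote positive constants, which may change from line to line. They may depend on the metric, but never on the large parameter $c$ introduced in (1.3). The same convention applies to $O(\cdot)$ and $\asymp$.

## 1. The Euler equation and its Carnot limit

Let $x_{ij}$, $1\leqslant i<j\leqslant4$, be the matrix units, regarded as linear functions on $\mathfrak t_4^*$. Up to skew-symmetry, their non-zero brackets are
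$$\{x_{12},x_{23}\}=x_{13},\qquad \{x_{23},x_{34}\}=x_{24},\qquad \{x_{12},x_{24}\}=\{x_{13},x_{34}\}=x_{14}.$$
The functions $x_{14}$ and $\mathcal C=x_{13}x_{24}-x_{14}x_{23}$ are Casimir functions.

Put $h=(x_{12},x_{23},x_{34})$, and let $H$ be a quadratic form on $\mathfrak t_4^*$ as in Theorem 0.2. For $\varepsilon>0$, set
$$\Delta_\varepsilon(h,x_{13},x_{24},x_{14})=(h,\varepsilon x_{13},\varepsilon x_{24},\varepsilon^2x_{14}),\qquad H_\varepsilon=H\circ\Delta_\varepsilon .$$

**1.1 Lemma.** *The map $\Delta_\varepsilon$ conjugates the Euler flows of $H_\varepsilon$ and $H$, up to a constant change of time. As $\varepsilon\to0$, the form $H_\varepsilon$ tends to $H_0=\frac12Ah\cdot h$, where $A$ is a positive definite matrix.*

*Proof.* The displayed brackets give $\{f\circ\Delta_\varepsilon,g\circ\Delta_\varepsilon\}=\varepsilon^{-1}\{f,g\}\circ\Delta_\varepsilon$. The limit of $H_\varepsilon$ is $H(h,0,0,0)$. $\square$

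Write $A=S^{T}S$ with $\det S>0$, and let $S_1,S_2,S_3$ be the columns of $S$. Put $m=Sh$, so that $H_0=\frac12|m|^2$. The Euler equation of $H_0$ is
$$\dot h=Ah\times(x_{24},0,x_{13}),\qquad \dot x_{13}=x_{14}\,S_3\cdot m,\qquad \dot x_{24}=-x_{14}\,S_1\cdot m .$$
The first equation is equivalent to $\dot m=m\times(x_{13}E+x_{24}F)$, where $E=S_1\times S_2$ and $F=S_2\times S_3$. Fix $x_{14}=1/\det S$ and $H_0=1/2$, and set
$$u=|E|x_{13},\quad v=|F|x_{24},\quad \mathbf e=\frac E{|E|},\quad \mathbf f=\frac F{|F|},\quad \mathbf l_1=\frac{|E|S_3}{\det S},\quad \mathbf l_2=\frac{|F|S_1}{\det S}.$$
We obtain the following system on $S^2\times\mathbb R^2$:
$$\dot m=m\times(u\mathbf e+v\mathbf f),\qquad \dot u=\mathbf l_1\cdot m,\qquad \dot v=-\mathbf l_2\cdot m. \tag{1.2}$$
From now on, we only use that $\mathbf e,\mathbf f$ are linearly independent unit vectors and that
$$\mathbf l_1\cdot\mathbf e=\mathbf l_2\cdot\mathbf f=1,\qquad \mathbf l_1\cdot\mathbf f=\mathbf l_2\cdot\mathbf e=0.$$

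The flow of (1.2) preserves the standard volume on $S^2\times\mathbb R^2$. The vector $\mathbf k=\mathbf l_1\times\mathbf l_2$ satisfies $\mathbf f\times\mathbf k=\mathbf l_1$, $\mathbf e\times\mathbf k=-\mathbf l_2$ and $\mathbf k\cdot(\mathbf e\times\mathbf f)=1$. Hence
$$c=uv-m\cdot\mathbf k \tag{1.3}$$
is a first integral; it equals $|E||F|\,\mathcal C$. We take $c$ large and work on the component $X_c$ of its level set on which $u,v>0$. The map $(m,u-v)$ identifies $X_c$ with $S^2\times\mathbb R$.

**1.4 Remark.** The substitution $(m,u,v)\mapsto(-m,v,u)$ preserves $c$. It transforms (1.2) into the system of the same form with data $(\mathbf f,\mathbf e,\mathbf l_2,\mathbf l_1)$. We call this the *opposite system*, and mark the objects attached to it with a tilde.

## 2. Slow solutions

**(A) A moving frame.** Put $\gamma=\mathbf e\cdot\mathbf f\in(-1,1)$ and $\nu=\sqrt{1-\gamma^2}$. Define the unit vector $\mathbf n$ by $\mathbf f\times\mathbf e=\nu\mathbf n$, and set
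$$\mathbf b(\sigma)=e^\sigma\mathbf e+e^{-\sigma}\mathbf f,\qquad \omega^2=\mathbf b\cdot\mathbf b=2\cosh2\sigma+2\gamma,\qquad \mathbf t=\mathbf b/\omega,\qquad \mathbf s=\mathbf n\times\mathbf t,$$
with $\omega>0$ for real $\sigma$. The frame $(\mathbf t,\mathbf s,\mathbf n)$ is orthonormal and positively oriented. Since $\mathbf b\times\mathbf b_\sigma=2\nu\mathbf n$, we have $\mathbf t_\sigma=2\nu\omega^{-2}\mathbf s$.

On $X_c$, define $\sigma$ by $u-v=2\sqrt c\,\sinh\sigma$. Then (1.3) gives
$$u=\sqrt c\,(e^\sigma+\eta),\qquad v=\sqrt c\,(e^{-\sigma}+\eta),\qquad \eta=\cosh\sigma\left(\sqrt{1+\frac{m\cdot\mathbf k}{c\cosh^2\sigma}}-1\right).$$
Write
$$m=m_0\mathbf t+m_1\mathbf s+m_2\mathbf n,\qquad \eta\,\omega^{-1}(\mathbf e+\mathbf f)=\eta_0\mathbf t+\eta_1\mathbf s .$$
Let $\mathbf l=\mathbf l_1+\mathbf l_2$, so that $\mathbf l\cdot\mathbf b=2\cosh\sigma$, and put
$$D=\frac{\mathbf l\cdot m}{\mathbf l\cdot\mathbf t}=m_0+\alpha m_1+\beta m_2,\qquad \alpha=\frac{\mathbf l\cdot(\mathbf n\times\mathbf b)}{\mathbf l\cdot\mathbf b},\qquad \beta=\frac{\omega\,\mathbf l\cdot\mathbf n}{\mathbf l\cdot\mathbf b}.$$
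Finally, set
$$\tau=c\,\Theta(\sigma),\qquad \Theta(\sigma)=\sinh2\sigma+2\gamma\sigma .$$
Then $\Theta_\sigma=\omega^2$ and $\dot\tau=\sqrt c\,\omega D$. For $m$ near $\mathbf t$, we may therefore use $\tau$ as the independent variable. With ${}'=d/d\tau$ and $\kappa=2\nu/(c\omega^4)$, the system (1.2) becomes
$$\begin{aligned}
m_0'&=\kappa m_1-\eta_1m_2/D,\\
m_1'&=-\kappa m_0+(1+\eta_0)m_2/D,\\
m_2'&=\bigl(\eta_1m_0-(1+\eta_0)m_1\bigr)/D .
\end{aligned}\tag{2.1}$$
We regard it as an equation for $w=(m_1,m_2)$, with $m_0=\sqrt{1-m_1^2-m_2^2}$.

**(B) Complex time.** Define $\sigma_0\in(0,\pi/2)$ by $\cos2\sigma_0=-\gamma$. Then $\Theta(i\sigma_0)=i\tau_0$, where $\tau_0=\int_0^{\sigma_0}2(\cos2y+\gamma)\,dy>0$. Consider the domains
$$\mathcal R=\Bigl\{x+iy:\ |y|<\frac\pi2,\ \ \cos2y+\gamma\frac{2x}{\sinh2x}>0\Bigr\},\qquad \Omega=\mathbb C\setminus\{iy:\ y\in\mathbb R,\ |y|\geqslant\tau_0\}.$$

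**2.2 Lemma.** *The map $\Theta:\mathcal R\to\Omega$ is biholomorphic.*

*Proof.* On $\mathcal R$, the function $\operatorname{Re}\Theta=\sinh2x\cos2y+2\gamma x$ has the sign of $x$. It vanishes on $\partial\mathcal R$, and $|\Theta|\to\infty$ as $|x|\to\infty$. Hence the right half of $\mathcal R$ is mapped properly to the right half-plane. All zeros of $\Theta_\sigma$ are imaginary, so this map is a covering, and therefore an isomorphism. The same holds for the left half. The segment $(-i\sigma_0,i\sigma_0)$ is mapped bijectively onto $(-i\tau_0,i\tau_0)$. $\square$

Thus $\sigma$, $\omega$ and the frame are holomorphic functions of $\tau\in c\Omega$. Let $d=d(\tau)$ be the distance from $\tau$ to the boundary of $c\Omega$. Put $J(m_1,m_2)=(m_2,-m_1)$.

**2.3 Lemma.** *There are $K_0,\rho_0>0$, independent of $c$, with the following property. For $d(\tau)\geqslant K_0$ and complex $w$ with $|w|\leqslant\rho_0$, equation (2.1) has the form*
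$$w'=D^{-1}Jw+g_1(\tau,w), \tag{2.4}$$
*where $D$ and $g_1$ are holomorphic, $|D-1|\leqslant C|w|\leqslant\frac12$, and $|g_1|\leqslant C/d$. Moreover, $|\eta_0|+|\eta_1|\leqslant C|\omega|/d$.*

*Proof.* Put $\chi=|\cosh\sigma|$. On $\mathcal R$, the quantity $|\operatorname{Im}\sigma|$ stays away from $\pi/2$. Hence $\chi\asymp e^{|\operatorname{Re}\sigma|}$ and $|\mathbf b|,|\omega|\leqslant C\chi$. It follows that $\alpha,\beta$ are bounded and that $|\mathbf t|,|\mathbf s|,|m|\leqslant C\chi/|\omega|$. Next, we have
$$d\leqslant Cc\,|\omega|^4/\chi^2 .$$
Indeed, near $\pm i\sigma_0$ one has $|\Theta\mp i\tau_0|\asymp|\sigma\mp i\sigma_0|^2\asymp|\omega|^4$. Near infinity, $|\Theta|\asymp\chi^2\asymp|\omega|^2$. At all other points of $\overline{\mathcal R}$, $\omega\ne0$.

Consequently $|\kappa|\leqslant C/d$ and $|m\cdot\mathbf k|/(c\chi^2)\leqslant C/d$. For large $K_0$, the function $\eta$ is therefore holomorphic, and $|\eta|\leqslant C/(c|\omega|)$. This gives
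$$|\eta_0|+|\eta_1|\leqslant\frac{C\chi}{c|\omega|^3}\leqslant\frac{C|\omega|}{\chi\,d}.$$
Since $1/\chi$ and $|\omega|/\chi$ are bounded, all the assertions follow. $\square$

**(C) The construction.** For $K>0$, consider the closed half-strips
$$\Pi^\pm=\{\tau:\ \pm\operatorname{Re}\tau\geqslant0,\ \ |\operatorname{Im}\tau|\leqslant c\tau_0-K\}.$$
On them, $d(\tau)$ is the distance to the nearer of the points $\pm ic\tau_0$.

**2.5 Proposition.** *There are $K,C$ such that, for all large $c$, equation (2.4) has solutions $w^\pm$ on $\Pi^\pm$ with*
$$|w^\pm|\leqslant C/d,\qquad |(w^\pm)'|\leqslant C/d^2,\qquad |w^+(0)-w^-(0)|\leqslant C/c^2 .$$
*They are continuous on $\Pi^\pm$, holomorphic in the interior, and real for real $\tau$.*

*Proof.* Write (2.4) as $w'=Jw+g(\tau,w)$. By Lemma 2.3 and Cauchy's estimates, for $|w|\leqslant\rho_0/2$ we have
$$|g(\tau,0)|\leqslant C_0/d,\qquad |\partial_wg|\leqslant C(|w|+1/d).$$
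Define $w_0=0$ and $w_{j+1}=J^{-1}\bigl(w_j'-g(\tau,w_j)\bigr)$. Induction, using Cauchy's estimates on discs of radius $d/2$, gives constants $C_j,K_j$ such that
$$|w_{j+1}-w_j|\leqslant C_jd^{-j-1}\qquad\text{for } d\geqslant K_j .$$
Note that $w_j'-Jw_j-g(\tau,w_j)=J(w_{j+1}-w_j)$.

We look for $w^+$ in the form $w_N+\xi$, with $N\geqslant2$. It suffices to solve
$$\xi(\tau)=-\int_0^\infty e^{-sJ}\,\Psi\bigl(\tau+s,\xi(\tau+s)\bigr)\,ds, \tag{2.6}$$
where
$$\Psi(\tau,\xi)=g(\tau,w_N+\xi)-g(\tau,w_N)-J(w_{N+1}-w_N).$$
The matrices $e^{-sJ}$ are unitary. On $\Pi^+$, we have $d(\tau+s)^2\geqslant d(\tau)^2+s^2$. Hence
$$\int_0^\infty d(\tau+s)^{-N-1}ds\leqslant\epsilon_N\,d(\tau)^{-N},\qquad \epsilon_N=\int_0^\infty(1+s^2)^{-(N+1)/2}ds,$$
and $\epsilon_N\to0$ as $N\to\infty$.

Consider the continuous functions $\xi$ on $\Pi^+$ that are holomorphic in the interior and satisfy $\sup d^N|\xi|\leqslant2\epsilon_NC_N$. If $K$ is large in terms of $N$, then $|w_N|+|\xi|\leqslant2C_0/d$. In this range, $\Psi$ is Lipschitz in $\xi$ with constant $L/d$, where $L$ does not depend on $N$. Choose first $N$ with $L\epsilon_N\leqslant1/2$, and then $K$. The right-hand side of (2.6) is then a contraction of this ball into itself. It preserves the functions that are real on the real axis.

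The fixed point gives $w^+$. Integration towards $-\infty$ gives $w^-$ in the same way. The required bounds follow from
$$w_N=O(1/d),\qquad w_N'=O(d^{-2}),\qquad \xi,\ \xi'=O(d^{-N}),\qquad d(0)=c\tau_0. \qquad\square$$

We fix these solutions and call them *slow*. For real $\tau$, the solution $w^+$ is an orbit escaping to $u=+\infty$, and $w^-$ is an orbit arriving from $v=+\infty$.

## 3. The splitting of slow solutions

**3.1 Theorem.** *For every system (1.2) and all sufficiently large $c$, we have $w^+(0)\ne w^-(0)$.*

We deduce this from a statement in which no parameters occur.

**3.2 Proposition.** *There is no holomorphic function $D(z)=1+O(|z|^{-2})$ on a half-plane $\operatorname{Re}z>K$ that satisfies*
$$1-D^{-2}=2DD_{zz}+D_z^2-\frac{DD_z}{2z}+\frac{7D^2}{16z^2}. \tag{3.3}$$

*Proof.* Suppose that $D=1+f$ is such a function, and let $R$ be the right-hand side of (3.3). After increasing $K$, Cauchy's estimates show that $f,f_z,f_{zz}$ and $R$ are all $O(|z|^{-2})$. We may also assume that $|f|,|R|<1/2$. Then
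$$f=(1-R)^{-1/2}-1=\tfrac12R+\sum_{j\geqslant2}b_jR^j,\qquad b_j>0. \tag{3.4}$$

For a holomorphic function $\varphi=O(|z|^{-2})$ on the half-plane, put
$$\hat\varphi(\zeta)=\frac1{2\pi i}\int_{\operatorname{Re}z=K+1}e^{z\zeta}\varphi(z)\,dz .$$
This function is continuous on $\mathbb R$ and vanishes for $\zeta\leqslant0$. Products are transformed into convolutions over $[0,\zeta]$. For $\zeta\geqslant0$, the functions $-\varphi_z$, $\varphi/z$ and $z^{-2}$ are transformed into $\zeta\hat\varphi$, $1*\hat\varphi$ and $\zeta$, respectively. Therefore
$$\hat R=2\zeta^2\hat f+\tfrac7{16}\zeta+\mathcal N .$$
Here $\mathcal N$ is a finite sum of convolutions with *positive* coefficients. Each convolution has at least two factors, taken from $1,\hat f,\zeta\hat f,\zeta^2\hat f$, and at least one factor involves $\hat f$.

The series (3.4) converges in $L^1$ on the line of integration. Hence
$$(1-\zeta^2)\hat f=\tfrac7{32}\zeta+\tfrac12\mathcal N+\sum_{j\geqslant2}b_j\hat R^{*j}. \tag{3.5}$$
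Since $\hat f$ and $\hat R$ are continuous and vanish at $0$, the last two terms are $o(\zeta)$ as $\zeta\to0^+$. Thus $\hat f>0$ for small $\zeta>0$.

The left-hand side of (3.5) vanishes at $\zeta=1$. Let $\z_1\leqslant1$ be its first positive zero, which we denote by $\zeta_1$. To compare signs up to $\zeta_1$, note first that $\hat f$ is real on $[0,1]$. Indeed, on each compact subinterval of $[0,1)$, (3.5) is a Volterra equation with real coefficients, and Gronwall's inequality shows that it has at most one continuous solution. So $\hat f$ coincides there with its complex conjugate. (This also justifies the inequality $\hat f>0$ above.) It follows that $\hat f$, $\mathcal N$ and $\hat R$ are non-negative on $[0,\zeta_1]$. At $\zeta_1$, equation (3.5) now gives $0\geqslant\frac7{32}\zeta_1$, a contradiction. $\square$

*Proof of Theorem 3.1.* Assume that $w^+(0)=w^-(0)$ along a sequence $c\to\infty$. By uniqueness for ordinary differential equations, $w^+$ and $w^-$ agree on the common side of $\Pi^+$ and $\Pi^-$. Together they form a holomorphic solution $w$ on the strip $|\operatorname{Im}\tau|<c\tau_0-K$.

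Put $z=i(\tau-ic\tau_0)$. The strip becomes $K<\operatorname{Re}z<2c\tau_0-K$, and $d=|z|$ when $\operatorname{Re}z\leqslant c\tau_0$. By Montel's theorem, a subsequence of our solutions converges locally uniformly on $\operatorname{Re}z>K$. The limit satisfies
$$w=O(|z|^{-1}),\qquad w_z=O(|z|^{-2}). \tag{3.6}$$

**Claim.** *Locally uniformly in $z$, we have $\eta_0,\eta_1,\beta\to0$, $\ \alpha\to-i$, and $\kappa\to1/(4z)$.*

*Proof of the Claim.* Since $\tau/c\to i\tau_0$, we have $\sigma\to i\sigma_0$ and $\omega\to0$. This gives $\beta\to0$, and Lemma 2.3 gives $\eta_0,\eta_1\to0$.

At $\sigma=i\sigma_0$, the vector $\mathbf b$ is isotropic and orthogonal to $\mathbf n$. Hence $\mathbf n\times\mathbf b=\lambda\mathbf b$ for some $\lambda$. Taking the product with $\mathbf b_\sigma$ yields $2\nu=2\lambda\sinh(2i\sigma_0)=2i\nu\lambda$. Thus $\alpha\to\lambda=-i$.

Finally, $\Theta_{\sigma\sigma}(i\sigma_0)=4i\nu$. Therefore $\omega^4=\Theta_\sigma^2\sim8i\nu(\Theta-i\tau_0)$, that is, $c\omega^4\to8\nu z$. $\diamond$

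Since $d/d\tau=i\,d/dz$, the limit of (2.1) is
$$i(m_0)_z=\frac{m_1}{4z},\qquad i(m_1)_z=-\frac{m_0}{4z}+\frac{m_2}D,\qquad i(m_2)_z=-\frac{m_1}D,\qquad D=m_0-im_1 .$$
The third equation and (3.6) give $m_1=O(|z|^{-2})$. Also $m_0=1+O(|z|^{-2})$, so $D=1+O(|z|^{-2})$.

The first two equations give $m_2=-DQ$, where $Q=D_z-D/(4z)$. Since $m_0+im_1=(1-m_2^2)/D$, the third equation becomes $2(m_2)_z=D^{-2}-Q^2-1$. Consequently,
$$1-D^{-2}=2(DQ)_z-Q^2=2DD_{zz}+Q^2+\frac{3D^2}{8z^2}.$$
This is (3.3), which contradicts Proposition 3.2. $\square$

## 4. Long excursions

From now on, all solutions are real, and we identify $w$ with the complex number $m_1+im_2$. Then $J$ is multiplication by $-i$. On the real axis, $d\asymp c\omega^2$, and so $d\tau/d(\tau)\asymp d\sigma$. The function $\omega\asymp e^{|\sigma|}$ increases with $|\sigma|$.

We first need the adiabatic invariance of the magnetic moment, in a form that remains valid arbitrarily close to a slow solution.

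**4.1 Lemma.** *Let $a>0$ be sufficiently small and $c$ sufficiently large. Let $\mathcal I$ be the interval between $0$ and a real number $\tau_1$ of sign $\pm$. For a solution $w$ of (2.4), put*
$$\xi=w-w^\pm,\qquad I=|\xi|^2/\omega .$$
*Suppose that $0<I\leqslant2a^2/\omega(\tau_1)$ at some point of $\mathcal I$. Then $w$ exists on the whole of $\mathcal I$. On this interval, $\log I$ changes by at most $C(a+1/c)$, and $\arg\xi$ changes by at most $C|\tau_1|$. The constant $C$ does not depend on $a$ or $\tau_1$.*

*Proof.* Subtract the equations (2.4) for $w$ and $w^\pm$. As long as $\xi$ is small, Lemma 2.3, Proposition 2.5 and Cauchy's estimates give
$$\xi'=D(\tau,w)^{-1}J\xi+G(\tau)\xi+O(|\xi|^2/d),$$
where $G$ is a real $2\times2$ matrix with $G=O(1/d)$ and $G'=O(d^{-2})$. In polar coordinates $\xi=\rho e^{i\theta}$, this reads
$$\theta'=-1+O(\rho+1/d),\qquad (\log\rho)'=\tfrac12\operatorname{tr}G+\operatorname{Re}(\psi e^{2i\theta})+O(\rho/d),$$
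with $\psi=\psi(\tau)=O(1/d)$ and $\psi'=O(d^{-2})$. The oscillating term is a derivative up to small errors:
$$\psi e^{2i\theta}=\bigl(\tfrac i2\psi e^{2i\theta}\bigr)'+O(\rho/d+d^{-2}).$$

The trace of the linearised equation along $w^\pm$ is $\operatorname{tr}G$. We compute its integral from the invariance of volume. Since $|du\wedge dv|=|dc\wedge d(u-v)|/(u+v)$ for fixed $m$, the maps between the sections $\{\sigma=\mathrm{const}\}$ of $X_c$ preserve the area element
$$\frac{\mathbf l\cdot m}{(u+v)\,m_0}\,dm_1dm_2 .$$
At $w^\pm$, its density is $(1+O(1/c))/(\sqrt c\,\omega)$. By Liouville's formula, the integral of $\operatorname{tr}G$ over any subinterval equals the increment of $\log\omega$, up to $O(1/c)$.

Since $\int d^{-2}d\tau=O(1/c)$, the increment of $\log I$ over a subinterval is
$$O\Bigl(1/c+\int\rho\,d\sigma\Bigr).$$
As long as $I\leqslant4a^2/\omega(\tau_1)$, we have $\rho\leqslant2a\sqrt{\omega/\omega(\tau_1)}$, and hence $\int\rho\,d\sigma=O(a)$. For small $a$ and large $c$, the bound on $I$ therefore persists throughout $\mathcal I$. The lemma follows. $\square$

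Let $\Sigma$ and $\widetilde\Sigma$ be small discs of fixed size in $X_c\cap\{\sigma=0\}$, centred at $m=\mathbf t$ and $m=-\mathbf t$, respectively. Both are transverse to the flow. For the opposite system, we have
$$\tilde\sigma=-\sigma,\qquad (\tilde{\mathbf t},\tilde{\mathbf s},\tilde{\mathbf n})=(\mathbf t,-\mathbf s,-\mathbf n),\qquad \tilde m=-m .$$
Thus $\tilde w=w$, and we use $w$ as a coordinate on both discs. The slow solutions $\tilde w^\pm$ of the opposite system meet $\widetilde\Sigma$. The orbit $\tilde w^-$ arrives from $u=+\infty$, and $\tilde w^+$ escapes to $v=+\infty$.

**4.2 Proposition.** *Let $\epsilon>0$, and put $\Lambda=\frac83c\,\omega(0)^2$. For all sufficiently large $c$ and all $0<|p|\leqslant1/c$, the orbit of $w^+(0)+p\in\Sigma$ next meets $\{\sigma=0\}$ at a point $\tilde w^-(0)+\Phi(p)\in\widetilde\Sigma$. Moreover,*
$$\Phi(p)=p\,e^{\lambda(p)-i\phi(p)},\qquad |\lambda(p)|\leqslant\epsilon,\qquad \Bigl|\frac{|p|^4\phi(p)}\Lambda-1\Bigr|\leqslant\epsilon,$$
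*where $\lambda$ and $\phi$ are continuous real functions.*

*Proof.* Fix a small $a>0$. Below, $O(a)$ has a constant independent of $a$. The symbol $o(1)$ refers to $c\to\infty$ with $a$ fixed, uniformly in $p$. Put
$$U=\sqrt c\,\omega(0)/|p|^2,$$
and define $\sigma_1>0$ by $\sqrt c\,\omega(\sigma_1)=a^2U$. Then $\sigma_1\to\infty$ and $c/U\to0$.

(a) *The way out.* By Lemma 4.1, the orbit reaches $\sigma=\sigma_1$ with
$$|w-w^+|=a\,(1+O(a)+o(1)).$$
On the way, $\arg(w-w^+)$ changes by $O(c\,\omega(\sigma_1)^2)=O(a)U^2$. At $\sigma_1$, we have $\mathbf t=\mathbf e+o(1)$, $w^+=o(1)$, and $u/U=a^2+o(1)$.

(b) *The reflection.* Put $u=UX$ and $t=Us$, and write
$$m=Y\mathbf e+\sqrt{1-Y^2}\,\bigl(\cos\theta\ \mathbf n\times\mathbf e+\sin\theta\ \mathbf n\bigr).$$
We work in the compact region $a^2/4\leqslant X\leqslant4$, $\ 1-Y^2\geqslant a^2/16$. In this step, the constants in $O(c)$ and $O(c^2/U^2)$ may depend on $a$. As $v=(c+m\cdot\mathbf k)/u$, the system (1.2) gives
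$$X_s=\mathbf l_1\cdot m,\qquad Y_s=\frac{\nu\,(c+m\cdot\mathbf k)(m\cdot\mathbf n)}X,\qquad \theta_s=-U^2X+O(c).$$
Since $\nu\,\mathbf k\cdot\mathbf n=-1$, the mean over $\theta$ of the first two right-hand sides is
$$V(X,Y)=\Bigl(Y,\ -\frac{1-Y^2}{2X}\Bigr).$$
Thus $Z=(X,Y)$ satisfies $Z_s=V(Z)+\partial_\theta W(Z,\theta)$. Here $W$ is periodic in $\theta$, and $W$ and its first derivatives are $O(c)$. It follows that
$$\frac d{ds}\Bigl(Z+\frac W{U^2X}\Bigr)=V(Z)+O(c^2/U^2).$$
By Gronwall's inequality, $Z$ follows the solution of $Z_s=V(Z)$ up to $o(1)$ on bounded intervals of $s$.

Along this averaged solution, $\mu=(1-Y^2)/X$ is constant and $Y_s=-\mu/2$. By (a), $\mu=1+O(a)+o(1)$. Hence $X$ increases to $1/\mu$ and then returns to its initial value, with the sign of $Y$ reversed. The solution stays inside our compact region, and
$$\int X\,ds=\frac2{\mu^2}\int_{-Y(0)}^{Y(0)}(1-Y^2)\,dY=\frac83+O(a)+o(1).$$

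Near the two ends of this arc, the true orbit satisfies $\frac d{dt}(u-v)=\mathbf l\cdot m=\pm1+O(a)$. It therefore returns transversally to $\sigma=\sigma_1$, with $m$ near $-\mathbf t$ and
$$|w-\tilde w^-|=a\,(1+O(a)+o(1)).$$
Along the arc, $\theta$ changes by $-U^2\bigl(\frac83+O(a)+o(1)\bigr)$.

(c) *The way back.* Apply Lemma 4.1 to the opposite system and its slow solution $\tilde w^-$. The orbit reaches $\widetilde\Sigma$ with $|\Phi(p)|=|p|(1+O(a)+o(1))$. Meanwhile, $\arg(w-\tilde w^-)$ changes by $O(a)U^2$.

At the two junctions, the angles used in consecutive steps agree modulo $2\pi$ up to $o(1)$. Let $-\phi(p)$ be the sum of the three changes of angle and of these two small corrections. By transversality, it depends continuously on $p$. Moreover,
$$\phi(p)=\Lambda|p|^{-4}\,(1+O(a)+o(1)).$$
It remains to choose first $a$ and then $c$. $\square$

By Remark 1.4, the orbit of $\tilde w^+(0)+q\in\widetilde\Sigma$ likewise returns to a point $w^-(0)+\widetilde\Phi(q)\in\Sigma$. The map $\widetilde\Phi$ satisfies the same estimates. In particular, the two maps twist in the same direction.

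## 5. Horseshoes and their consequences

**5.1 Definition.** A *strong twist* is a map $\Phi(p)=p\,e^{\lambda(p)-i\phi(p)}$ on the annulus $1\leqslant|p|\leqslant6$, with $\lambda,\phi$ continuous and real, such that
$$\bigl||\Phi(p)|-|p|\bigr|<0.001,\qquad\text{and}\qquad \phi(p)-\phi(p')>5\pi\ \text{ whenever }\ |p'|\geqslant|p|+0.001 .$$

These conditions survive uniformly small continuous perturbations of $\Phi$.

The set $\{p:\ 3\leqslant|p|\leqslant4,\ \ 3.4\leqslant|p-1|\leqslant3.6\}$ does not meet the real axis. Denote its parts in the upper and lower half-planes by $B_+$ and $B_-$.

**5.2 Lemma.** *Let $\Phi_1,\Phi_2$ be strong twists, let $\vartheta\in\mathbb C$ with $|\vartheta|\leqslant1$, and put*
$$P(p)=\Phi_2\bigl(\Phi_1(p)+\vartheta\bigr)+1,\qquad 3\leqslant|p|\leqslant4 .$$
*Then for every sequence of signs $(s_j)_{j\geqslant0}$ there is a point $p$ with $P^j(p)\in B_{s_j}$ for all $j$. In particular, $P$ has topological entropy at least $\log2$ on a compact invariant set.*

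*Proof.* A *crossing* of $B_\pm$ is a path in $B_\pm$ that joins the circles $|p|=3$ and $|p|=4$. Along a crossing, $\arg p$ changes by less than $\pi$. Write $q=\Phi_1(p)+\vartheta$.

**Claim.** *Every crossing has a subpath on which $3.45\leqslant|q|\leqslant3.55$ and along which $\arg\Phi_2(q)$ changes by more than $3\pi$.*

*Proof of the Claim.* Suppose first that $|\vartheta|\leqslant0.01$. Take a subpath on which $|p|$ goes from $3.47$ to $3.53$ and stays between these values. Then $|q|$ stays in the required range, and it increases by more than $0.03$ between the endpoints. We have
$$\arg\Phi_2(q)=\arg p+\arg\frac q{\Phi_1(p)}-\phi_1(p)-\phi_2(q).$$
Each of the first two terms changes by less than $\pi$. Each of $\phi_1(p)$ and $\phi_2(q)$ decreases by more than $5\pi$.

Now suppose that $|\vartheta|>0.01$. Take a subpath on which $|p|$ goes from $3.499$ to $3.501$ and stays between these values. On it, $3.498<|\Phi_1(p)|<3.502$, and $\arg\Phi_1(p)$ changes by more than $4\pi$. On a smaller subpath, $\Phi_1(p)$ therefore joins the rays $\mathbb R_+\vartheta$ and $\mathbb R_-\vartheta$ within one of the closed half-planes that they bound. The point $q$ stays in the same half-plane, so $\arg q$ changes by at most $\pi$. At the endpoints, $|q|>3.508$ and $|q|<3.492$. Shorten the path once more, so that $|q|$ runs between $3.495$ and $3.505$. Then $\phi_2(q)$ changes by more than $5\pi$. $\diamond$

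The image of this subpath under $P$ lies in the annulus $3.4\leqslant|p-1|\leqslant3.6$ and turns through more than $3\pi$ about $1$. It thus contains a half-turn in each of the closed upper and lower half-planes. Such a half-turn joins $|p|\leqslant2.6$ to $|p|\geqslant4.4$. Hence the image of any crossing contains crossings of both $B_+$ and $B_-$.

A nested sequence of subpaths now realises any prescribed itinerary. The set $Y$ of points whose forward orbit stays in $B_+\cup B_-$ is compact, and the itinerary map sends it onto the one-sided shift on two symbols. The same is true of the invariant set $\bigcap_jP^j(Y)$. $\square$

*Proof of Theorem 0.2.* A surjection $\mathfrak g\to\mathfrak t_4$ embeds $\mathfrak t_4^*$ in $\mathfrak g^*$ as a Poisson subspace, and it embeds $[\mathfrak t_4,\mathfrak t_4]^\perp$ in $[\mathfrak g,\mathfrak g]^\perp$. We may therefore assume that $\mathfrak g=\mathfrak t_4$.

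Consider first $H_0$, that is, the system (1.2). Put
$$\delta=w^-(0)-w^+(0),\qquad \tilde\delta=\tilde w^-(0)-\tilde w^+(0).$$
For large $c$, both numbers are $O(c^{-2})$ by Proposition 2.5, and both are non-zero by Theorem 3.1. Passing to the opposite system if necessary, we assume that $|\tilde\delta|\leqslant|\delta|$. Introduce the coordinates $p$ on $\Sigma$ and $q$ on $\widetilde\Sigma$ by
$$w=w^+(0)+\delta p,\qquad w=\tilde w^+(0)+\delta q .$$
The passages from $\Sigma$ to $\widetilde\Sigma$ and back become
$$p\mapsto\Phi_1(p)+\vartheta,\qquad q\mapsto\Phi_2(q)+1, \tag{5.3}$$
where $\Phi_1(p)=\Phi(\delta p)/\delta$, $\ \Phi_2(q)=\widetilde\Phi(\delta q)/\delta$, and $\vartheta=\tilde\delta/\delta$.

For large $c$, we have $6|\delta|\leqslant1/c$, and $\Lambda|\delta|^{-4}\to\infty$. Proposition 4.2, applied with a small absolute constant $\epsilon$, shows that $\Phi_1$ and $\Phi_2$ are strong twists for all large $c$. Fix one such $c$.

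The orbit segments that define (5.3) on the two closed annuli fill a compact subset of $X_c$. Keep the values of both Casimir functions fixed, and replace $H_0$ by $H_\varepsilon$. Near this compact set, radial projection in $m$ identifies the level $H_\varepsilon=1/2$ with $X_c$. The corresponding vector fields converge smoothly to (1.2) as $\varepsilon\to0$.

By transversality, for small $\varepsilon$ the passage maps still have the form (5.3), with strong twists $\Phi_1,\Phi_2$. By Lemma 5.2, the return map to $\Sigma$ has positive entropy on a compact invariant set. The return times are bounded, so the flow has positive entropy on the compact set swept out by these orbits. Lemma 1.1 transfers this set to the level $H=1/2$. $\square$

**5.4 Corollary.** *Every left-invariant Riemannian metric on $G$ induces a geodesic flow of positive topological entropy on every compact quotient $\Gamma\backslash G$ in each of the following cases:*

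1. *$G=T_n$ with $n\geqslant4$;*
2. *$G$ is a maximal unipotent subgroup of a split real simple group of rank at least three;*
3. *$G$ is free nilpotent, of rank at least three and of step at least three.*

*In particular, Conjecture 0.1 is true.*

*Proof.* The Euler flow on $\{H=1/2\}$ is a factor of the geodesic flow. It therefore suffices to find a quotient of $\mathfrak g$ isomorphic to $\mathfrak t_4$.

In case 3, this is immediate, since $\mathfrak t_4$ has three generators and step three. Case 1 is a part of case 2. In case 2, choose simple roots $\alpha_1,\alpha_2,\alpha_3$ that form a path in the Dynkin diagram. The root spaces of all positive roots other than
$$\alpha_1,\quad \alpha_2,\quad \alpha_3,\quad \alpha_1+\alpha_2,\quad \alpha_2+\alpha_3,\quad \alpha_1+\alpha_2+\alpha_3$$
span an ideal, and the quotient is isomorphic to $\mathfrak t_4$. $\square$

**5.5 Corollary.** *Let $\mathfrak g=\mathfrak t_4$, and let $H$ be as in Theorem 0.2. Then every real-analytic first integral of the Euler flow on $\mathfrak t_4^*$ is functionally dependent on $H$, $x_{14}$ and $\mathcal C$.*

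*Proof.* By Lemma 1.1, we may replace $H$ by $H_\varepsilon$. The construction above persists for an open set of values of $(H_\varepsilon,x_{14},\mathcal C)$. For each of these values, a first integral $f$ restricts to an analytic function on the disc $\Sigma$ that is invariant under the return map $P$.

The map $P$ is a smooth embedding of a closed annulus, so it extends to a diffeomorphism of the sphere. We use Katok's theorem [KH, Theorem S.5.9]: if a $C^2$ surface diffeomorphism has an ergodic measure of positive entropy, then every neighbourhood of its support contains a hyperbolic horseshoe. The return map is defined near our compact invariant set, so it has such a horseshoe there.

An invariant analytic function is constant near a horseshoe, by the classical argument in [M]. Namely, it takes a single value on all the local unstable curves, and these curves accumulate on one another. Hence $f$ is constant on $\Sigma$. As the three values vary, the orbits through the discs $\Sigma$ fill an open set. Thus $df\wedge dH_\varepsilon\wedge dx_{14}\wedge d\mathcal C$ vanishes on an open set, and therefore everywhere. $\square$

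**5.6 Remark.** The groups $T_2$ and $T_3$ have step at most two. Together with [B1], Corollary 5.4 therefore answers the question of Butler and Gelfreich completely for unitriangular groups: a left-invariant geodesic flow on a compact quotient of $T_n$ has zero topological entropy if and only if $n\leqslant3$.
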